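# The rigid limit in special Kähler geometry to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $K3$-fibred Calabi–Yau 3-folds near a point of moduli space where the base pinches and the fibre acquires an ADE singularity. We derive an exact formula for the supergravity Kähler potential in a full neighbourhood of this point. In suitable coordinates the Seiberg–Witten curve receives no gravitational corrections, and those of its differential resum into $r-1$ holomorphic functions, where $r$ is the rank. It follows that the expansion around the rigid limit converges. We also obtain a model-independent formula for a quartic correction, and the coefficient of the curvature divergence. For the $SU(3)$ point of $X^*_{24}[1,1,2,8,12]$ we give the leading and next-to-leading terms with all constants in closed form.

&nbsp;

Type IIB strings on a Calabi–Yau 3-fold (CY) give an $N=2$ supergravity whose vector multiplets are described by the periods of the $(3,0)$-form. When the CY is a $K3$ fibration and the fibre approaches an ADE singularity, some of these periods reduce to those of Seiberg–Witten (SW) theory [4]. Billó, Denef, Frè, Pesando, Troost, Van Proeyen and Zanon followed all the periods through this limit in two compact examples [1,2]. They found that the leading moduli-dependent term of the Kähler potential is the rigid one, with a logarithmically divergent renormalisation.

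Arguments for this leading term were later given by Denef for $SU(N)$ [5] and by Eguchi and Tachikawa for all ADE groups [6]. Corrections have been studied in particular models. A series for the light periods of the $SU(3)$ example appears in [3]. Cacciatori and Zanon computed the first correction to the Kähler potential of an $SU(2)$ model, up to undetermined constants [7]. Recent work relates rigid limits to divergences of the moduli space curvature [8]; the SW examples worked out there also have gauge group $SU(2)$.

Here we replace these expansions by an identity. Let the singularity have rank $r$ and Coxeter number $h$. Under assumptions a)–c) of section 2, there are holomorphic coordinates $(\Lambda^{2h},u_1,\dots,u_r,t)$ around the singular point of moduli space in which
$$
e^{-\mathcal K}=F_1\log\frac1{|\Lambda|^{2h}}+F_0-i\langle V,\bar V\rangle ,\qquad
V=\Pi_1+\sum_{k=2}^r T_k\,\Pi_k . \tag{1}
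$$
The functions $F_0$ and $F_1>0$ are real-analytic and the $T_k$ are holomorphic, also at the singular point itself. The vectors $\Pi_k(u,\Lambda)$ do not depend on the CY. They are periods on the SW curve, and $\Pi_1$ is the SW period vector. In particular, for $SU(2)$ the light periods are exactly those of Seiberg and Witten.

Sections 3–5 derive (1), section 6 draws its consequences, and section 7 treats the example of [1]. Two ingredients are borrowed. For $SU(N)$ the $\Pi_k$ are, up to a change of basis, periods of the differentials used in Whitham deformations [9]. The argument of section 4 is Moser's deformation method, used much as in the isochore versality theorems of Colin de Verdière and Garay [10]. We do not treat charged matter or non-simply-laced groups.

## 1. Special Kähler geometry and root systems

Let $v\in H^3(X,\mathbb C)$ be the class of the $(3,0)$-form $\Omega$, and let $\langle v,v'\rangle=\int_X v\wedge v'$. The local Kähler potential is given by $e^{-\mathcal K}=i\langle v,\bar v\rangle$. All symplectic products among $v$ and its first holomorphic derivatives vanish. A rigid special geometry has $K=i\langle V,\bar V\rangle$ with $\langle\partial_iV,\partial_jV\rangle=0$.

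Let $\mathfrak h$ be the Cartan subalgebra of a simple ADE algebra, with roots normalised to $\alpha\cdot\alpha=2$, and let $W$ be the Weyl group. We need the following standard facts [11].

The basic invariants $P_1=\frac12\phi\cdot\phi,\dots,P_r$ have degrees $2=d_1\le\dots\le d_r=h$. The degrees $2$ and $h$ each occur once. We write $m_k=d_k-1$, so that $0<m_k<h$. The discriminant is the polynomial $\Delta$ defined by $\Delta(P(\phi))=\prod_{\alpha>0}(\alpha\cdot\phi)^2$.

A vector $\rho$ with $P_j(\rho)=\delta_{jr}$ is regular, and $g\rho=e^{2\pi i/h}\rho$ for a Coxeter element $g$. Hence $\Delta$ contains the monomial $P_r^{\,r}$, while all its other monomials have more than $r$ factors. The gradients $\rho_k=\nabla P_k(\rho)$ form a basis of $\mathfrak h$, with $g\rho_k=e^{2\pi i m_k/h}\rho_k$. In particular $g-1$ is invertible.

## 2. Description of the Calabi–Yau moduli space

The $n=h^{21}$ moduli $z=(q,z')$ range over a neighbourhood of $0\in\mathbb C^n$, which we shrink when necessary. For generic $z$ the CY is smooth and is $K3$-fibred over the curve $xy=q$ in $\mathbb P^1\times\mathbb P^1$. We write $\Omega=\omega\wedge dx/x$, where $\omega$ is the 2-form of the fibre. At $q=0$ the base splits into two spheres meeting at the node $x=y=0$. We make three assumptions.

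**a)** Away from the node, and including $z=0$, the fibres form a projective family that is smooth except above finitely many disjoint sections of the base. The form $\omega$ is holomorphic on the smooth part and meromorphic across these sections.

**b)** Near the node the fibres form a holomorphic family of $K3$ surfaces, parametrised by $(x,y,z')$, with $\omega$ holomorphic and non-vanishing. The central fibre has one singular point, of ADE type.

By Brieskorn's theorem [12], such a family has a simultaneous resolution after the base change $\mathfrak h\to\mathfrak h/W$, and its monodromy acts through $W$ on the vanishing cycles. We can therefore split the class of $\omega$ into a part $\phi\in\mathfrak h$ along the vanishing cycles and an orthogonal part:
$$
\omega=\omega_\perp+\phi ,\qquad (\omega,\bar\omega)=(\omega_\perp,\bar\omega_\perp)-\phi\cdot\bar\phi . \tag{2}
$$
Round brackets denote the intersection form of $K3$. Both $\omega_\perp$ and $U_j=P_j(\phi)$ are holomorphic in $(x,y,z')$, and the $U_j$ vanish at the origin.

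**c)** The functions $\nu_j=U_j(0,0,z')$ are part of a coordinate system $z'=(\nu,t)$, and $\partial_xU_r$, $\partial_yU_r$ are non-zero at the origin.

This is the generic situation in which one obtains pure Yang–Mills theory [4,6]. We call $t$ the spectator moduli. We assign *weights* $h$ to $x$ and $y$, $2h$ to $q$, $d_j$ to $\nu_j$, and $0$ to $t$. After rescaling $x$ and $y$ by functions of $t$,
$$
U_j=\nu_j+\delta_{jr}(x+y)+(\text{terms of weight}>d_j). \tag{3}
$$

## 3. Periods and intersection form on the neck

The constructions of this section apply to (3) and to any small holomorphic deformation of it. With all parameters set to zero, $\Delta(U)$ vanishes to order exactly $r$ along each of the axes $y=0$ and $x=0$. Choose $\delta$ so that it has no other zero on these axes within radius $\delta$. The *neck* is the annulus
$$
N=\{xy=q,\ |x|\le\delta,\ |y|\le\delta\}.
$$
For small parameters the argument principle gives $2r$ zeros of $\Delta(U)$ on $N$. We call a parameter value *regular* if $q\neq0$ and these zeros are simple. The equations $P_j(\phi)=U_j$ then define a smooth $W$-cover $\Sigma\to N$, whose monodromy around each zero is a reflection. The monodromy around each boundary circle is a Coxeter element, because $\phi\sim x^{1/h}\rho$ on the axis $y=0$, and similarly on the other axis.

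Let $H$ be the first cohomology of $W$-equivariant $\mathfrak h$-valued forms on $\Sigma$. To find its dimension, triangulate $N$ with the zeros among the vertices. Each cell carries $r$ equivariant cochains, except the $2r$ zeros, which carry $r-1$. The Euler characteristic is therefore $-2r$. There is no cohomology in degree 0, since $g$ fixes no vector, and none in degree 2, since $N$ has a boundary. Hence
$$
\dim H=2r .
$$
The *vanishing periods* are the class $V=[\lambda]\in H$ of $\lambda=\phi\,dx/x$. They are independent of $\delta$ as long as the neck contains the same zeros.

Near each boundary circle, a closed equivariant form $\chi$ has a unique equivariant primitive $\Phi_\chi$. It equals $(g-1)^{-1}$ applied to the integral of $\chi$ once around the circle. Subtracting $d(f\Phi_\chi)$, where $f$ is a cutoff equal to 1 near $\partial N$, gives a representative with compact support. By Stokes' theorem the *intersection form* of two such representatives is
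$$
\langle\chi,\chi'\rangle=\int_N\chi\wedge\chi'-\oint_{\partial N}\Phi_\chi\cdot\chi' , \tag{4}
$$
with the $\mathfrak h$ indices contracted.

Consider the forms $\nabla P_k(\phi)\,dx/x$ and their first derivatives with respect to parameters, taken at fixed $x$ and $q$. All of them are holomorphic on $\Sigma$: at a ramification point a derivative of $\phi$ has at most a simple pole, which the zero of $dx$ cancels. For two such forms the first term of (4) vanishes. The second term involves only the circles $|x|=\delta$ and $|y|=\delta$, where nothing degenerates. We conclude that *the intersection product of any two of these forms extends holomorphically to all small values of the parameters*, including $q=0$ and the non-regular values.

The SW curve, in its cameral form [13], and its periods are
$$
P_j(\phi)=u_j+\delta_{jr}(x+y),\qquad \Pi_k(u,q)=\Big[\nabla P_k(\phi)\frac{dx}x\Big]. \tag{5}
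$$
Here $\delta$ can be arbitrarily large. Generic $(u,q)$ are regular, because $\Delta$ has no repeated factor. The class $\Pi_k$ is homogeneous of weight $m_k$, and $\Pi_1$ is the SW period vector.

Write $\partial_j=\partial/\partial u_j$. The products among the $\Pi_k$ and $\partial_j\Pi_l$ are holomorphic and homogeneous, so they are polynomials in $(u,q)$. We have
$$
\langle\partial_i\Pi_1,\partial_j\Pi_1\rangle=0,\qquad
\langle\Pi_k,\partial_j\Pi_1\rangle\big|_{u=q=0}=-\frac{4\pi i h}{m_k}\,\delta_{jk}. \tag{6}
$$
The first product vanishes because its weight is negative. For the second, $\phi=x^{1/h}\rho$ on $|x|=\delta$, so the primitive is $(h/m_k)\nabla P_k$. Differentiating (5) gives $\nabla P_k\cdot\partial_j\phi=\delta_{jk}$. This circle thus contributes $2\pi ih\,\delta_{jk}/m_k$ to the contour integral in (4). The other circle contributes the same amount, since the signs from $dx/x=-dy/y$ cancel. The case $j=k=1$ is Matone's relation [14,6].

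We will also need the products at $u=0$ with $q\ne0$. A homogeneous polynomial of weight strictly between $0$ and $2h$ vanishes there. Therefore
$$
\langle\Pi_k,\Pi_l\rangle\big|_{u=0}=0,\qquad
\langle\Pi_k,\partial_1\Pi_l\rangle\big|_{u=0}=-4\pi i h\,\delta_{k1}\delta_{l1}. \tag{7}
$$

## 4. A normal form for the vanishing periods

We interpolate between (3) and (5) with a parameter $\tau$, and enlarge the differential with parameters $S_k$:
$$
P_j(\phi)=\tau^{-d_j}U_j(\tau^hx,\tau^hy,\tau^{d_i}\nu_i,t),\qquad
\mathcal V=\Big[\sum_{k=1}^r S_k\nabla P_k(\phi)\frac{dx}x\Big]. \tag{8}
$$
By (3) this family is holomorphic at $\tau=0$, where $\mathcal V=\sum_k S_k\Pi_k(\nu,q)$. We work near the point $O$ given by $\tau=0$, $z=0$, $S=(1,0,\dots,0)$.

Form the matrix of intersection products of the $2r$ vectors $\partial\mathcal V/\partial\nu_j$ and $\partial\mathcal V/\partial S_k$. It is holomorphic near $O$ by section 3, and invertible at $O$ by (6). The products of these vectors with $\partial_\tau\mathcal V$ are also holomorphic. So there is a unique holomorphic vector field
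$$
Z=\partial_\tau+\sum_jZ_j\frac\partial{\partial\nu_j}+\sum_kZ'_k\frac\partial{\partial S_k}
$$
for which $Z\mathcal V$ has zero product with all $2r$ vectors. At regular points these vectors span $H$, and hence $Z\mathcal V=0$.

Let $\tilde u_j$ and $\tilde T_k$ be the holomorphic first integrals of $Z$ that equal $\nu_j$ and $S_k$ at $\tau=0$. Following the flow from a regular point at $\tau=0$ gives
$$
\mathcal V=\sum_k\tilde T_k\,\Pi_k(\tilde u,q)
$$
on an open set. The cycles on the two sides are identified by continuous transport, which preserves intersections. By analytic continuation the identity holds wherever both sides are defined near $O$.

To reach $\tau=1$, give $\tau$ weight $-1$ and $S_k$ weight $1-m_k$. Then $\mathcal V$ is homogeneous of weight 1. By uniqueness $Z$ is homogeneous too, so $\tilde u_j$ and $\tilde T_k$ have weights $d_j$ and $1-m_k$. At $S=(1,0,\dots,0)$ their Taylor series converge for some $\tau\neq0$ and all small $z$. By scaling they converge at $\tau=1$ for $z$ in a smaller neighbourhood, and there $\mathcal V=V$. Each power of $\tau$ raises the weight in $z$ by one. Thus $\tilde u_j-\nu_j$ contains only weights above $d_j$, and $\tilde T_1-1$ only positive weights.

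Finally, the homogeneity of the $\Pi_k$ lets us absorb $\tilde T_1$. Put
$$
u_j=\tilde T_1^{\,d_j}\tilde u_j,\qquad Q\equiv\Lambda^{2h}=\tilde T_1^{\,2h}q,\qquad T_k=\tilde T_k/\tilde T_1^{\,m_k}.
$$
The Jacobian of $(Q,u,t)$ with respect to $(q,\nu,t)$ at the origin is triangular with unit diagonal, so these are coordinates. We have shown that
$$
V=\sum_{k=1}^rT_k(Q,u,t)\,\Pi_k(u,Q),\qquad T_1=1 . \tag{9}
$$
The construction is effective, since every Taylor coefficient of $Z$ follows from the contour integrals in (4).

As an illustration take $A_r$ with $r\ge2$, and let $U_{r-1}$ contain the linear terms $bx+b'y$. These give the only term of order $\tau$ in (8). Since $\rho_k\cdot\rho_l=0$ unless $m_k+m_l=h$, at $O$ we have $\partial_\tau\phi=b\,\nabla P_2/(\rho_2\cdot\rho_{r-1})$ on the circle $|x|=\delta$. The same holds with $b'$ on the other circle. Taking the product of $\partial_\tau\mathcal V$ with $\partial_2\Pi_1$ and using (6) gives
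$$
T_2(0)=\frac{b+b'}{2\,\rho_2\cdot\rho_{r-1}} . \tag{10}
$$

## 5. The Kähler potential

We do not need the remaining periods individually. Integrating over the fibres gives
$$
e^{-\mathcal K}=\int_{xy=q}(\omega,\bar\omega)\,\frac{i\,dx\wedge d\bar x}{|x|^2}, \tag{11}
$$
which we split into three contributions.

*The two discs outside the neck.* Near a section of singular fibres, let $\sigma$ be a base coordinate vanishing on that section. By the regularity of the Gauss–Manin connection [15], the components of $\omega\,dx/x$ in a flat basis are finite sums of terms $\sigma^e(\log\sigma)^lf(\sigma,z)\,d\sigma$, with $e$ constant and $f$ holomorphic.

Expand in $\sigma$ and integrate over a small disc of fixed radius. All but finitely many terms are integrable, and their sum is real-analytic in $z$. The other terms have real-analytic coefficients. Their integrals can be replaced by their finite parts, because the total converges. What remains of the outer discs is a compact region with a real-analytic integrand and analytically moving boundary circles. The outer contribution is therefore real-analytic at $z=0$.

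*The part $\omega_\perp$ on the neck.* Using $xy=q$, write
$$
\omega_\perp=\omega_0(z)+\sum_{l\ge1}\big(\omega_l^+(z)\,x^l+\omega_l^-(z)\,y^l\big),
$$
with holomorphic coefficients. We may take $\delta$ smaller than the radius of convergence. The angular integral removes all cross terms and leaves
$$
4\pi(\omega_0,\bar\omega_0)\log\frac{\delta^2}{|q|}+\sum_{l\geq1,\,\pm}\frac{2\pi}l\,(\omega_l^\pm,\bar\omega_l^\pm)\Big(\delta^{2l}-\frac{|q|^{2l}}{\delta^{2l}}\Big). \tag{12}
$$
The sum is real-analytic at $z=0$.

*The part $\phi$ on the neck.* By (2) and (4) this is
$$
-i\int_N\lambda\wedge\bar\lambda=-i\langle V,\bar V\rangle-i\oint_{\partial N}\Phi_\lambda\cdot\bar\lambda ,
$$
and the boundary term is again real-analytic at $z=0$.

Since $\log|Q/q|$ is real-analytic as well, the three contributions add up to
$$
e^{-\mathcal K}=M^2-K,\qquad M^2=F_1L+F_0,\qquad K=i\langle V,\bar V\rangle ,\qquad L=\log\frac1{|Q|}. \tag{13}
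$$
Here $F_1=4\pi(\omega_0,\bar\omega_0)$, which is positive because $\omega_0(0)$ is the period of the central fibre. Together with (9), this proves (1).

If the central fibre has several singular points, and c) holds for them jointly, the same derivation gives one term $K$ for each. One applies section 4 to each factor, counting the moduli of the others among the spectators.

## 6. The rigid limit

### Convergence

Put $u_j=\Lambda^{d_j}\hat u_j$, with $\hat u$ in a compact set of regular points of the curve (5) at $q=1$. This set may lie in the strong coupling region. By homogeneity,
$$
K=|\Lambda|^2\sum_{k,l}T_k\bar T_l\,\Lambda^{d_k-2}\bar\Lambda^{d_l-2}\;i\langle\Pi_k,\bar\Pi_l\rangle(\hat u). \tag{14}
$$
The term $k=l=1$ is $|\Lambda|^2K_{SW}(\hat u)$. Equation (13) now reads
$$
\mathcal K+\log L=-\log\Big(F_1+\frac{F_0-K}L\Big).
$$
The right-hand side is a *convergent power series in $\Lambda$, $\bar\Lambda$ and $1/L$*, uniformly in $\hat u$ and small $t$.

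Let $\mathcal K_0=-\log M^2$ and $M_0=M|_{u=0}$. The Taylor coefficients of $\mathcal K_0+\log L$ in $u$ stay bounded as $L\to\infty$. Write $\simeq$ for equality up to Kähler transformations at fixed $(Q,t)$. Expanding $\mathcal K=\mathcal K_0-\log(1-K/M^2)$ gives
$$
\mathcal K\simeq\Big(1+2\,\mathrm{Re}(u_1\partial_1\mathcal K_0)\Big)\frac K{M_0^2}+\frac{K^2}{2M_0^4}+|u_1|^2\,\partial_1\bar\partial_1\mathcal K_0+O(|\Lambda|^5), \tag{15}
$$
with the derivatives taken at $u=0$.

The leading term $|\Lambda|^2K_{SW}/M_0^2$ is the result of [1,2,5,6]. For $A_r$ with $r\ge2$ the relative correction is $O(|\Lambda|)$, with coefficient fixed by (10) and (14). For $A_1$, $D_r$ and $E_r$ there is no cubic invariant, and the relative correction is $O(|\Lambda|^2L)$.

### The quartic term

For the rest of this section we add one assumption, which is empty if there are no spectators.

**d)** The period map $t\mapsto[\omega_0]$ of the fibre over the node, at $q=\nu=0$, is an immersion.

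By the Hodge–Riemann relations, $g^{K3}=-\partial_t\bar\partial_t\log F_1$ is then positive. Let the indices $a,b$ run over $(\log Q,t)$. The matrix $G_{a\bar b}=\partial_a\bar\partial_b\mathcal K_0$ is positive for small $Q$: after rescaling its first row and column by $L$, it tends to $\mathrm{diag}(\frac14,g^{K3})$. We now show that this metric determines the $|u_1|^2$ term of (15).

A 1-cycle on the neck with coefficients in the root lattice gives a 3-cycle of the CY, obtained by placing the corresponding vanishing 2-cycle above each of its points. Up to sign, its period is that of $\lambda$. Intersections are computed fibrewise, and the $K3$ intersection form on the roots is minus the dot product. Thus $H$ is a flat symplectic subspace of $H^3$, with the sign of its form reversed, and $V$ is the projection of $v$ on it.

Let $v_\perp$ be the projection of $v$ on the complement, which has dimension $2(n-r+1)$. By (13), $M^2=i\langle v_\perp,\bar v_\perp\rangle$. The products among $v$ and its first derivatives vanish, so the corresponding products for $v_\perp$ equal those for $V$.

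Define
$$
e_0=v_\perp,\qquad e_a=(\partial_a+\partial_a\mathcal K_0)v_\perp,\qquad e=(\partial_1+\partial_1\mathcal K_0)v_\perp ,
$$
and let $I=(0,a)$, which takes $n-r+1$ values. Differentiating $M^2$ gives the hermitian products
$$
i\langle e_I,\bar e_J\rangle=M^2\,\mathrm{diag}(1,-G),\qquad i\langle e,\bar e_0\rangle=0,
$$
$$
i\langle e,\bar e_b\rangle=-M^2\partial_1\bar\partial_b\mathcal K_0,\qquad i\langle e,\bar e\rangle=-M^2\partial_1\bar\partial_1\mathcal K_0 .
$$
For the holomorphic products we use (9) and $\Lambda\partial_\Lambda\Pi_k=m_k\Pi_k-\sum_jd_ju_j\partial_j\Pi_k$. Up to terms proportional to $u$, the vector $\partial_aV$ is a combination of the $\Pi_k$ in which $\Pi_1$ has coefficient $\partial_a\log\Lambda$. Equation (7) then gives, at $u=0$,
$$
\langle e_I,e_J\rangle=0,\qquad\langle e_0,e\rangle=-4\pi ih,\qquad\langle e_a,e\rangle=-4\pi ih\,\partial_a(\log\Lambda+\mathcal K_0).
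$$

The Gram matrix of $(e_I,\bar e_I,e,\bar e)$ has rank at most $2(n-r+1)$ at generic points, and by continuity also at $u=0$. There the block formed by $(e_I,\bar e_I)$ already has this rank, so its Schur complement vanishes. This means
$$
i\langle e,\bar e\rangle=\|\langle e,\bar e_I\rangle\|^2-\|\langle e_I,e\rangle\|^2 ,
$$
where the indefinite norms are taken with the inverse of $M^2\,\mathrm{diag}(1,-G)$. Substituting the products, we obtain at $u=0$ the exact relation
$$
\partial_1\bar\partial_1\mathcal K_0-\big\|\partial_1\bar\partial_b\mathcal K_0\big\|_G^2
=\frac{(4\pi h)^2}{M^4}\left(1-\Big\|\partial_a\log\frac{|\Lambda|^2}{M^2}\Big\|_G^2\right). \tag{16}
$$
The second term on the left can be removed at any given point by shifting $(\log Q,t)$ by multiples of $u_1$. The right-hand side has the same form for every CY and every ADE group. It depends only on how the dynamical scale in Planck units varies with the other moduli.

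### The curvature

So far $Q$ and $t$ were frozen in the limit. To control the full metric, fix $(Q_*,t_*)$ and set $\mu=|\Lambda_*|/M_0$. Introduce coordinates $(\hat u,\hat t,\hat s)$ by
$$
u_j=\Lambda_*^{d_j}\hat u_j,\qquad t=t_*+\mu\hat t,\qquad\log(Q/Q_*)=\mu L_*\hat s .
$$
Up to a constant, $\mathcal K_0=-\log\big(F_1\,(1-\mu\,\mathrm{Re}\,\hat s)+F_0/L_*\big)$. We expand this to second order around $(Q_*,0,t_*)$. The linear terms are Kähler transformations, and the displacements of $Q$ and $u$ are $O(|\Lambda_*|^2)=o(\mu)$. Since $\mu L_*\to0$, we also have $K/M^2=\mu^2\,(K_{SW}(\hat u)+o(1))$.

Hence, as $Q_*\to0$ and up to Kähler transformations in all the variables,
$$
\mu^{-2}\mathcal K\ \longrightarrow\ K_{SW}(\hat u)+\tfrac14|\hat s|^2+g^{K3}(\hat t,\bar{\hat t}\,). \tag{17}
$$
The estimates remain valid when the conjugate variables are treated as independent, so all derivatives converge too. The rescaled moduli space thus tends to the product of the SW Coulomb branch and flat space. Its scalar curvature obeys
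$$
R=\frac{M_0^2}{|\Lambda|^2}\big(R_{SW}(\hat u)+o(1)\big). \tag{18}
$$
The rigid curvature $R_{SW}$ is a positive multiple of the squared norm of the third derivatives of the prepotential [16], so it is positive at generic $\hat u$. This establishes the behaviour expected from [8] for all the families of section 2 that satisfy d).

## 7. The $SU(3)$ point of $X^*_{24}[1,1,2,8,12]$

We use the affine form of this manifold given in [3], in a different gauge:
$$
Y^2+\xi^3-p\,\xi-1+\frac12\Big(w+\frac{1-s}w\Big)=0,\qquad s=c+x+y,\qquad\omega=\frac{d\xi\wedge dw}{wY}. \tag{19}
$$
In the variables of [1] the gauge is $\psi_1+\frac12\psi_0^6=1$, and $p=3\cdot2^{-4/3}\psi_0^4$, $c=1+\psi_s$, $q=B^2/4$. There are no spectators.

Away from the node the singular fibres lie at $s=1$ and $s=\infty$, so a) holds. The fibres are elliptic $K3$ surfaces over the $w$-line, with their permanent singularities at $w=0,\infty$ resolved. At $p=s=0$ the fibre has a single $A_2$ point, so b) holds.

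To check c), put $w=\sqrt{1-s}\,e^\theta$ and give $\xi,p,s,Y,\theta$ the weights $1,2,3,\frac32,\frac32$. The lowest-weight part of (19) is the ALE space $Y^2+\frac12\theta^2+\xi^3-p\xi-\frac s2=0$. To leading order, therefore, $\phi=C(\xi_1,\xi_2,\xi_3)$, where the $\xi_i$ are the roots of $\xi^3-p\xi=s/2$ and $C\ne0$. With $P_2=\phi_1\phi_2\phi_3$ this gives $U_1=C^2p+\dots$ and $U_2=\frac12C^3s+\dots$, which is c).

All corrections raise the weight by multiples of 3, so (8) depends on $\tau$ only through $\tau^3$. It follows that $u_1/p$, $u_2$ and $Q/q$ are functions of $(q,p^3,c)$, and that
$$
K=|C|^2K_{SU(3)}+O(|\Lambda|^5).
$$
Here $K_{SU(3)}$ is $i\langle V,\bar V\rangle$ for the differential $\xi\,dx/x$ on the genus 2 curve $\xi^3-p\xi=\frac12(c+x+q/x)$.

Multiplying $p$ by a cube root of unity can be undone by rotating $\xi$, which changes $\omega$ only by a phase. So $M^2$ is invariant, and $\partial_1\mathcal K_0$ and $\partial_1\bar\partial_b\mathcal K_0$ vanish at $u=0$. Two constants remain to be found: $|C|$, and the constant that accompanies the logarithm in $M_0^2$.

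Both follow from the $K3$ volume $A(s)=(\omega,\bar\omega)$ at $p=0$. There the elliptic fibre is $Y^2+\xi^3=(s-(w-1)^2)/2w$. Scaling out the right-hand side gives, up to a constant factor,
$$
A(s)=\int d^2w\;|w|^{-5/3}\,|s-(w-1)^2|^{-1/3}.
$$
We will use the complex beta integral
$$
\mathcal B(a,b)=\int d^2\zeta\,|\zeta|^{2a-2}|1-\zeta|^{2b-2}=\pi\,\frac{\gamma(a)\gamma(b)}{\gamma(a+b)},\qquad\gamma(a)=\frac{\Gamma(a)}{\Gamma(1-a)} .
$$

*The normalisation.* We have $A_0\equiv A(0)=\mathcal B(\frac16,\frac23)$. The substitution $w=1+\sqrt s\,\zeta$ near $w=1$ gives
$$
\lim_{s\to0}\frac{A(s)-A_0}{|s|^{2/3}}=\int d^2\zeta\,\big(|1-\zeta^2|^{-1/3}-|\zeta|^{-2/3}\big)=\tfrac12\mathcal B(\tfrac12,\tfrac56)=-\frac{9A_0}{2\gamma(1/6)^3}.
$$
The subtracted integral converges, and equals the analytic continuation of the beta integral. By (2), the same limit is $-3\cdot2^{-2/3}|C|^2$. Hence
$$
\eta\equiv\frac{|C|^2}{A_0}=\frac3{2^{1/3}}\left(\frac{\Gamma(5/6)}{\Gamma(1/6)}\right)^3 . \tag{20}
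$$

*The constant under the logarithm.* At $p=c=0$, the symmetry $x\leftrightarrow y$ turns (11) into $4\int d^2x\,|x|^{-2}A(x+q/x)$ over $|x|^2>|q|$. We use $A(s)-A_0=O(|s|^{2/3})$ on the neck, and section 5 outside it. As $q\to0$, the difference $e^{-\mathcal K}-4\pi A_0\log(1/|q|)$ then tends to four times the constant term, at $\sigma=0$, of
$$
\int d^2x\,|x|^{2\sigma-2}A(x)=\mathcal B(\sigma,\tfrac56)\,\mathcal B(\tfrac16,\tfrac23+2\sigma)=\pi A_0\Big(\frac1\sigma+\ell+O(\sigma)\Big).
$$
The integral converges for $0<\sigma<\frac1{12}$, and it factorises under $x=(w-1)^2\zeta$.

Let $\psi$ be the digamma function and $\Psi(a)=\psi(a)+\psi(1-a)$. Gauss's values are $\Psi(\frac13)=2\psi(1)-\log27$ and $\Psi(\frac16)=2\psi(1)-\log432$. They give
$$
\ell=2\psi(1)-3\Psi(\tfrac16)+2\Psi(\tfrac13)=3\log48 .
$$
Since $K\to0$ in this limit, we obtain
$$
M_0^2=4\pi A_0\,\mathcal L\,\big(1+O(|q|)\big),\qquad\mathcal L=\log\frac{48^3}{|q|}. \tag{21}
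$$
In particular, the constant $k$ left undetermined in eq. (24) of [3] equals $4\cdot48^3$.

*The result.* Up to terms of order $|q|$ times powers of $\mathcal L$, we now have $G=1/(4\mathcal L^2)$, and the squared norm on the right of (16) is $(1+\mathcal L/3)^2$. Thus $\partial_1\bar\partial_1\mathcal K_0=-(1+6/\mathcal L)/A_0^2$. The expansion (15) applies equally at fixed $q$, because $Q/q$ is constant up to terms of weight 3. With $p=O(|q|^{1/3})$ and $c=O(|q|^{1/2})$ scaled as in section 6, it becomes
$$
\mathcal K\simeq\frac{\eta\,K_{SU(3)}}{4\pi\mathcal L}+\frac12\left(\frac{\eta\,K_{SU(3)}}{4\pi\mathcal L}\right)^2-\Big(1+\frac6{\mathcal L}\Big)\eta^2|p|^2+O(|q|^{5/6}). \tag{22}
$$
In the expansion parameter of [1], $q=36\epsilon^2$. The first term, of order $|\epsilon|^{2/3}/\mathcal L$, is the rigid limit found there, now with its normalisation fixed. The other two are the complete gravitational correction at order $|\epsilon|^{4/3}$, to all orders in $1/\mathcal L$.
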